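\documentclass[11pt]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\sL}{\mathrm{L}}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Ca}{\mathcal{C}_{\alpha}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Src}{\mathcal{S}}
\newcommand{\QA}{\mathfrak{Q}_{\A}}
\newcommand{\LL}{\mathfrak{L}_{\alpha,\beta}}
\newcommand{\HH}{\mathfrak{H}}
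\newcommand{\qm}{q^{\mathsf{model}}}
\newcommand{\Dom}{\mathsf{Dom}}

\title{A short proof of the eigenvalue expansion\\ for the magnetic Neumann Laplacian on a sharp cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonnaillie-No\"el and Raymond proved that the low eigenvalues of the Neumann Laplacian with constant magnetic field on a circular cone have complete expansions in powers of the aperture $\alpha$. We give a short, self-contained proof which treats all directions of the field at once. It needs no a priori information on the eigenfunctions or on the essential spectrum. The quasimodes are polynomials times a Gaussian, and the lower bound follows from Rellich's theorem and an estimate of the magnetic flux through small squares. The proof also shows that only odd powers of $\alpha$ occur in the eigenvalues.
\end{abstract}

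\section{Introduction}

\subsection{The operator}
For $\alpha\in(0,\pi)$ and $\beta\in[0,\frac\pi2]$, consider the cone and the magnetic field
$$\Ca=\Big\{(x,y,z)\in\R^3:\ \sqrt{x^2+y^2}<z\tan\tfrac\alpha2\Big\},\qquad \B=(0,\sin\beta,\cos\beta).$$
Following \cite{BDPR}, we use a vector potential which does not depend on $z$:
$$\A=(\A_\perp,\,-x\sin\beta),\qquad \A_\perp=\tfrac12\cos\beta\,(-y,x).$$
It equals $\frac12\B\times\bx-\nabla(\frac12xz\sin\beta)$, so it is gauge equivalent to the potential of \cite{BR15}. The magnetic Neumann Laplacian $\LL$ is the self-adjoint operator of the closed form
$$\QA(\psi)=\|(-i\nabla+\A)\psi\|^2_{\sL^2(\Ca)},\qquad
\sH^1_\A(\Ca)=\{\psi\in\sL^2(\Ca):\ (-i\nabla+\A)\psi\in\sL^2(\Ca)\}.$$
Its min-max values are
$$\lambda_n(\alpha,\beta)=\inf_{\substack{V\subset \sH^1_\A(\Ca)\\ \dim V=n}}\ \sup_{\substack{\psi\in V\\ \|\psi\|=1}}\QA(\psi).$$
We recall the min-max principle \cite[Section XIII.1]{RS}. The min-max values of a nonnegative self-adjoint operator never exceed the bottom of its essential spectrum. Those which are strictly smaller list the whole spectrum below this threshold, with multiplicity.

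\subsection{Expression on a fixed cone}
Let $(r,\theta)$ be the polar coordinates of $(x,y)$, and set
$$\eps=\tan\tfrac\alpha2,\qquad \K=\{r<z\},\qquad u(x,y,z)=\eps^{1/4}\psi(\eps^{1/2}x,\eps^{1/2}y,\eps^{-1/2}z).$$
The map $\psi\mapsto u$ is unitary from $\sL^2(\Ca)$ onto $\sL^2(\K)$. From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $\sL^2(\K)$, and sesquilinear forms are linear in the first argument. Writing $D=-i\partial$ and $D_\perp=(D_x,D_y)$, we have $\QA(\psi)=\eps\,q_\eps(u)$, where
\begin{equation}\label{q}
q_\eps(u)=\|(\eps^{-1}D_\perp+\A_\perp)u\|^2+\|Pu\|^2,\qquad P=D_z-x\sin\beta.
\end{equation}
This form, with its maximal domain, makes sense for every real $\eps\neq0$. Let $L_\eps$ be its operator and $\Lambda_n(\eps)$ its min-max values. The reflection $y\mapsto-y$ exchanges $q_\eps$ and $q_{-\eps}$. Hence
\begin{equation}\label{scaling}
\lambda_n(\alpha,\beta)=\tan\tfrac\alpha2\ \Lambda_n\big(\tan\tfrac\alpha2\big),\qquad \Lambda_n(-\eps)=\Lambda_n(\eps).
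\end{equation}

On the section of $\K$ at height $z$, the mean of $x$ is $0$ and the mean of $|\A|^2$ is $\kappa^2z^2$, with
$$\kappa=\Big(\frac{\cos^2\beta}{8}+\frac{\sin^2\beta}{4}\Big)^{1/2}=2^{-3/2}\sqrt{1+\sin^2\beta}.$$
For a function $f$ of $z$ alone, integration over the sections therefore gives
\begin{equation}\label{model}
q_\eps(f)=\|\A_\perp f\|^2+\|Pf\|^2=\pi\int_0^\infty\big(|f'|^2+\kappa^2z^2|f|^2\big)z^2\dx z=:\qm(f).
\end{equation}
The operator of $\qm$ is the radial harmonic oscillator $\HH=-z^{-2}\partial_zz^2\partial_z+\kappa^2z^2$. Its eigenvalues are $(4n-1)\kappa$, $n\geq1$, and they are simple (see Appendix \ref{app}).

\subsection{Background and main result}
The bottom of the spectrum of the magnetic Neumann Laplacian governs the onset of superconductivity in a strong field \cite{FH}, and cones are the local models for the corners of a sample. Thin plane sectors were studied by Bonnaillie \cite{Bon05}. Bonnaillie-No\"el and Raymond treated the circular cone, first for $\beta=0$ in \cite{BR13} and then for all $\beta$ in \cite{BR15}. With Dauge and Popoff \cite{BDPR}, they later obtained an upper bound for cones of arbitrary section by testing functions of $z$. Identity \eqref{model} comes from that paper, which does not give a matching lower bound. One-dimensional models also describe sharp Robin cones \cite{PV} and plane magnetic peaks \cite{Koe}.

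Our purpose is to give a simpler proof of the main theorem of \cite{BR15}.

\begin{theorem}\label{main}
Fix $\beta\in[0,\frac\pi2]$ and $n\geq1$. There is $\alpha_0(n)>0$ such that, for $0<\alpha<\alpha_0(n)$, the number $\lambda_n(\alpha,\beta)$ is a simple eigenvalue of $\LL$ below the essential spectrum. There are real numbers $(\gamma_{j,n})_{j\geq0}$ such that, for every $J\geq0$ and as $\alpha\to0$,
$$\lambda_n(\alpha,\beta)=\alpha\sum_{j=0}^J\gamma_{j,n}\alpha^j+O(\alpha^{J+2}),\qquad
\gamma_{0,n}=\frac{4n-1}{2^{5/2}}\sqrt{1+\sin^2\beta}.$$
Moreover, $\gamma_{j,n}=0$ when $j$ is odd.
\end{theorem}

\begin{remark}
The last assertion is not in the statement of \cite{BR15}. It is known for $\beta=0$ \cite{BR13}, and it agrees with the remainder $O(\alpha^3)$ quoted in the introduction of \cite{BDPR}.
\end{remark}

\begin{remark}
The proof also expands the eigenfunctions to every order; see \eqref{final}.
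\end{remark}

\subsection{Method and plan of the paper}
As in \cite{BR15}, we construct quasimodes and then show that they account for the lowest eigenvalues. In that paper the second step takes most of the work. It uses Persson's lemma, $\sH^k$ regularity at the vertex, and Agmon estimates based on the magnetic spectrum of disks, or of ellipses when $\beta=\frac\pi2$. Commutator estimates then compare the eigenfunctions and their derivatives with their angular averages, and the analysis of \cite{BR13} is applied to the resulting axisymmetric operator.

None of this is needed here. To identify the eigenvalues it is enough to know that $\Lambda_n(\eps)\to(4n-1)\kappa$, without any rate, and this can be proved by compactness.

Section \ref{sec.formal} constructs the quasimodes. The recursion is of the same type as in \cite{BR13,BR15}, but $q_\eps$ contains only three powers of $\eps$, and each step is solved explicitly on monomials.

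Section \ref{sec.loc} shows that functions of bounded energy cannot escape to infinity. We use the flux through squares which fit in the cone. Bounding a magnetic form from below by means of closed curves is a known idea; see \cite{LW,CS}.

Section \ref{sec.red} passes to the limit and proves Theorem \ref{main}. The compactness argument is the usual one of $\Gamma$-convergence in thin domains; see \cite{BMT,BOV} for Dirichlet tubes. As in \cite{PV}, the existence of the eigenvalues comes from strict inequalities between min-max values.

\section{Formal series in $\eps$}\label{sec.formal}

\begin{notation}
Let $w=\re^{-\kappa z^2/2}$. We denote by $\Pol_+$ (resp.\ $\Pol_-$) the space of products of $w$ with a complex polynomial in $(x,y,z)$ whose terms all have even (resp.\ odd) total degree. Using $x\pm iy$ as variables, we see that it is spanned by the \emph{monomials}
\begin{equation}\label{monomial}
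M=r^p\re^{ik\theta}z^l\,w,\qquad k\in\mathbb Z,\quad p-|k|\in\{0,2,4,\dots\},\quad l\in\{0,1,2,\dots\},
\end{equation}
with $p+l$ even (resp.\ odd). Let $\Pol_0\subset\Pol_+$ be the span of the functions $z^{2m}w$, $m\geq0$. The normalized eigenfunctions $\phi_1,\phi_2,\dots$ of $\HH$ form an algebraic basis of $\Pol_0$ (Proposition \ref{oscillator}).
\end{notation}

\begin{proposition}\label{quasimodes}
Let $n\geq1$. There are $E_j\in\mathbb C$, $f_j\in\Pol_0$ and $U_j\in\Pol_+$ $(j\geq0)$, with $E_0=(4n-1)\kappa$ and $f_0=\phi_n$, such that for every $J\geq0$ the sums
$$E^{[J]}=\sum_{j=0}^J\eps^jE_j,\qquad u^{[J]}=\sum_{j=0}^J\eps^j(f_j+\eps^2U_j)$$
satisfy, for $0<|\eps|\leq1$ and $v\in\Dom(q_\eps)$,
\begin{equation}\label{residual}
\big|q_\eps(u^{[J]},v)-E^{[J]}\langle u^{[J]},v\rangle\big|\leq C_J|\eps|^{J+1}\big(q_\eps(v)+\|v\|^2\big)^{1/2}.
\end{equation}
\end{proposition}

In this section the test function $v$ is any element of $\sL^2(\K)$ with $(1+z)^{-1}\nabla v\in\sL^2(\K)$. This class contains every $\Dom(q_\eps)$, since $|\A|\leq z$ on $\K$. Such a function is $\sH^1$ on the bounded Lipschitz domains $\K_R=\K\cap\{z<R\}$, and the Gaussian factor removes all terms at infinity in the integrations by parts below.

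For $u\in\Pol_+$, we expand \eqref{q} and integrate by parts in $\theta$. This gives
$$q_\eps(u,v)=\eps^{-2}a(u,v)+\eps^{-1}b(u,v)+c(u,v),$$
where
$$a(u,v)=\langle D_\perp u,D_\perp v\rangle,\quad b(u,v)=\cos\beta\,\langle D_\theta u,v\rangle,\quad
c(u,v)=\langle Pu,Pv\rangle+\langle|\A_\perp|^2u,v\rangle.$$
Let $\Src$ be the space of functionals
$$\ell(v)=\langle F,v\rangle+\langle G,Pv\rangle,\qquad F\in\Pol_+,\quad G\in\Pol_-.$$
The operator $P$ maps $\Pol_\pm$ into $\Pol_\mp$, and $D_\theta$ preserves $\Pol_+$. Thus $\langle u,\cdot\rangle$, $b(u,\cdot)$ and $c(u,\cdot)$ belong to $\Src$ for all $u\in\Pol_+$.

\begin{lemma}\label{transverse}
Every $\ell\in\Src$ can be written $\ell=a(U,\cdot)+\langle g,\cdot\rangle$ with $U\in\Pol_+$ and $g\in\Pol_0$. If $\ell=c(f,\cdot)$ with $f\in\Pol_0$, then $g=\HH f$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the vector space of the functionals $a(U,\cdot)+\langle g,\cdot\rangle$ with $U\in\Pol_+$, $g\in\Pol_0$. Define the boundary pairing
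$$[G,v]=\int_0^\infty\!\!\int_0^{2\pi}(G\bar v)|_{r=z}\ z\dx\theta\dx z.$$
Integration by parts in $z$ gives $\langle G,Pv\rangle=\langle PG,v\rangle-i[G,v]$. So it suffices to show that $[G,\cdot]\in\mathcal T$ and $\langle F,\cdot\rangle\in\mathcal T$ for all monomials $G\in\Pol_-$ and $F\in\Pol_+$. For $M$ as in \eqref{monomial}, Green's formula on the sections reads
\begin{equation}\label{green}
a(M,v)=p\,[r^{-1}M,v]-(p^2-k^2)\langle r^{-2}M,v\rangle.
\end{equation}

On $\{r=z\}$ we have $G=\re^{ik\theta}z^mw$, with $m$ odd and $m\geq|k|$. By \eqref{green},
\begin{align*}
|k|\,[G,\cdot]&=a\big(r^{|k|}\re^{ik\theta}z^{m+1-|k|}w,\cdot\big)&&\text{if }k\neq0,\\
2\,[G,\cdot]&=a\big(r^2z^{m-1}w,\cdot\big)+4\langle z^{m-1}w,\cdot\rangle&&\text{if }k=0.
\end{align*}
Hence $[G,\cdot]\in\mathcal T$. Next, if $F$ has exponents $(p,k,l)$, then \eqref{green} applied to $r^2F$ gives
$$\big((p+2)^2-k^2\big)\langle F,\cdot\rangle=(p+2)[zF,\cdot]-a(r^2F,\cdot).$$
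Since $zF\in\Pol_-$ and $p\geq|k|$, we get $\langle F,\cdot\rangle\in\mathcal T$.

Finally, suppose that $c(f,\cdot)=a(U,\cdot)+\langle g,\cdot\rangle$. For $v\in\Pol_0$ we have $a(U,v)=0$, and $c(f,v)=\langle\HH f,v\rangle$ by \eqref{model}. So $g-\HH f\in\Pol_0$ is orthogonal to $\Pol_0$, and it vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{quasimodes}]
For $f\in\Pol_0$ we have $a(f,\cdot)=b(f,\cdot)=0$, so that
$$q_\eps(f+\eps^2U,\cdot)=a(U,\cdot)+c(f,\cdot)+\eps\,b(U,\cdot)+\eps^2c(U,\cdot).$$
The residual $q_\eps(u^{[J]},\cdot)-E^{[J]}\langle u^{[J]},\cdot\rangle$ is thus a polynomial in $\eps$. Its coefficient of order $j\leq J$ does not depend on $J$. We cancel these coefficients one by one.

\medskip\noindent\textbf{Order $0$.}
The coefficient is $a(U_0,\cdot)+c(f_0,\cdot)-E_0\langle f_0,\cdot\rangle$. Since $\HH f_0=E_0f_0$, Lemma \ref{transverse} provides $U_0$ for which it is zero.

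\medskip\noindent\textbf{Order $j\geq1$.}
The coefficient is
\begin{equation}\label{orderj}
a(U_j,\cdot)+c(f_j,\cdot)-\langle E_0f_j+E_jf_0,\cdot\rangle+\ell_j,
\end{equation}
where, with $U_{-1}=0$,
$$\ell_j=b(U_{j-1},\cdot)+c(U_{j-2},\cdot)-\sum_{k=1}^{j-1}E_k\langle f_{j-k},\cdot\rangle-\sum_{k=0}^{j-2}E_k\langle U_{j-2-k},\cdot\rangle.$$
The functional $\ell_j$ is already known and lies in $\Src$. By Lemma \ref{transverse}, $\ell_j=a(U,\cdot)+\langle g,\cdot\rangle$. Put $E_j=\langle g,f_0\rangle$. Then $E_jf_0-g$ is a finite combination of the $\phi_m$ with $m\neq n$, so there is $f_j\in\Pol_0$ with
$$(\HH-E_0)f_j=E_jf_0-g.$$
By the lemma again, $c(f_j,\cdot)=a(U',\cdot)+\langle\HH f_j,\cdot\rangle$. The choice $U_j=-U-U'$ cancels \eqref{orderj}.

\medskip\noindent\textbf{Remainder.}
The finitely many coefficients of order greater than $J$ do not involve $a$, so they belong to $\Src$. Each $\ell\in\Src$ satisfies $|\ell(v)|\leq C(\|v\|+\|Pv\|)$, and $\|Pv\|^2\leq q_\eps(v)$. This proves \eqref{residual}.
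\end{proof}

\section{A localization estimate for $\beta\in[0,\frac\pi2]$}\label{sec.loc}

The following bound holds on the whole form domain. It takes the place of the Agmon estimates.

\begin{proposition}\label{tail}
There is an absolute constant $C$ such that, for $\eps>0$, $0<R\leq3\eps^{-1/2}$ and $u\in\Dom(q_\eps)$,
$$\int_{\K\cap\{z\geq R\}}|u|^2\dx\bx\leq\frac{C}{R^2}\,q_\eps(u).$$
\end{proposition}

We prove it in the original cone $\Ca$.

\begin{lemma}\label{loop}
Let $\Gamma$ be the boundary of a square in $\R^3$ with side $\delta$ and one vertex at the origin. Let $\Phi$ be the flux of $\B$ through this square, and let $\Omega_\Gamma=\{\bx:\ \bx+\Gamma\subset\Ca\}$. Then
$$|\re^{i\Phi}-1|\ \|\psi\|_{\sL^2(\Omega_\Gamma)}\leq4\delta\,\QA(\psi)^{1/2}\qquad\text{for all }\psi\in\sH^1_\A(\Ca).$$
\end{lemma}

\begin{proof}
Parametrize $\Gamma$ by arclength, with $\Gamma(0)=\Gamma(4\delta)=0$. Let $S$ be a compact subset of the open set $\Omega_\Gamma$, and assume first that $\psi$ is smooth near $S+\Gamma$. For $\bx\in S$, set
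$$h(s)=\psi(\bx+\Gamma(s))\exp\Big(i\int_0^s\A(\bx+\Gamma(t))\cdot\Gamma'(t)\dx t\Big).$$
Then $h(0)=\psi(\bx)$, and $h(4\delta)=\re^{i\Phi}\psi(\bx)$ by Stokes' formula. Therefore
$$|\re^{i\Phi}-1|\,|\psi(\bx)|\leq\int_0^{4\delta}|h'(s)|\dx s\leq\int_0^{4\delta}\big|(-i\nabla+\A)\psi\big|(\bx+\Gamma(s))\dx s.$$
Minkowski's inequality gives
$$|\re^{i\Phi}-1|\,\|\psi\|_{\sL^2(S)}\leq4\delta\,\|(-i\nabla+\A)\psi\|_{\sL^2(S+\Gamma)}.$$
As $S+\Gamma$ is compact in $\Ca$, this extends by mollification to all $\psi\in\sH^1_{\rm loc}(\Ca)$. We then let $S$ exhaust $\Omega_\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tail}]
Let $\delta=R\eps^{1/2}/3\leq1$, and let $\psi$ correspond to $u$. The region $\K\cap\{z\geq R\}$ corresponds to $\Ca\cap\{\eps z\geq3\delta\}$.

Set $e_k=(\cos\frac{k\pi}4,\sin\frac{k\pi}4)$ for $k\in\mathbb Z/8\mathbb Z$. Since $e_{k-1}\perp e_{k+1}$, the eight sets
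$$W_k=\{(se_{k-1}+te_{k+1},\,\tau):\ s,t,\tau\in[0,\delta]\}$$
are cubes. The three faces of $W_k$ at the origin are mutually orthogonal, and $|\B|=1$. So one of them, with boundary $\Gamma_k$, carries a flux $\Phi_k$ such that $\delta^2/\sqrt3\leq|\Phi_k|\leq1$. Then $|\re^{i\Phi_k}-1|=2\sin(|\Phi_k|/2)\geq\delta^2/2$, and Lemma \ref{loop} yields
\begin{equation}\label{onecube}
\|\psi\|^2_{\sL^2(\Omega_{\Gamma_k})}\leq64\,\delta^{-2}\,\QA(\psi).
\end{equation}

We claim that the sets $\Omega_{\Gamma_k}$ cover $\Ca\cap\{\eps z\geq3\delta\}$. Let $\bx=(\xi,z)\in\R^2\times\R$ with $|\xi|<\eps z$ and $3\delta\leq\eps z$. Choose $e_k$ at an angle at most $\frac\pi8$ from $-\xi$ (any $k$ if $\xi=0$). Then $\xi\cdot e_{k\pm1}\leq-|\xi|\cos\frac{3\pi}8\leq-|\xi|/3$. For $s,t\in[0,\delta]$, the point $\xi'=\xi+se_{k-1}+te_{k+1}$ thus satisfies
$$|\xi'|^2\leq|\xi|^2+(s+t)\big(\delta-\tfrac23|\xi|\big).$$
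If $|\xi|\geq\frac32\delta$, this gives $|\xi'|\leq|\xi|<\eps z$. Otherwise $|\xi'|\leq|\xi|+\sqrt2\,\delta<3\delta\leq\eps z$. Moving upwards does not leave the cone, so $\bx+W_k\subset\Ca$. This proves the claim.

Summing \eqref{onecube} over $k$, we obtain
$$\int_{\K\cap\{z\geq R\}}|u|^2\dx\bx\leq512\,\delta^{-2}\eps\,q_\eps(u)=\frac{9\cdot512}{R^2}\,q_\eps(u).\qedhere$$
\end{proof}

\section{Reduction to the radial oscillator}\label{sec.red}

\begin{proposition}\label{limit}
For every $n\geq1$, we have $\Lambda_n(\eps)\to(4n-1)\kappa$ as $\eps\to0$.
\end{proposition}

\subsection{Compactness and $\theta$-averaging}

\begin{lemma}\label{compact}
Let $\eps_m\to0^+$ and $u_m\in\Dom(q_{\eps_m})$, with $\|u_m\|^2+q_{\eps_m}(u_m)$ bounded.
\begin{enumerate}
\item[(i)] A subsequence of $(u_m)$ converges in $\sL^2(\K)$.
\item[(ii)] If $u_m\to f$ in $\sL^2(\K)$, then $f$ depends only on $z$, belongs to $\Dom(\qm)$, and satisfies $\qm(f)\leq\liminf q_{\eps_m}(u_m)$.
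\end{enumerate}
\end{lemma}

\begin{proof}
On $\K_R=\K\cap\{z<R\}$ we have $|\A|\leq R$. Hence \eqref{q} gives
\begin{equation}\label{H1}
\|D_zu_m\|_{\sL^2(\K_R)}\leq C_R,\qquad\|D_\perp u_m\|_{\sL^2(\K_R)}\leq C_R\,\eps_m.
\end{equation}
By Rellich's theorem and a diagonal extraction, a subsequence converges in $\sL^2(\K_R)$ for every $R$. By Proposition \ref{tail}, $\limsup_m\|u_m\|_{\sL^2(\K\setminus\K_R)}\leq C/R$ for every $R$. So this subsequence is Cauchy in $\sL^2(\K)$, which proves (i).

Now let $u_m\to f$. By \eqref{H1}, $f\in\sH^1(\K_R)$ for every $R$ and $D_\perp f=0$, so $f$ depends only on $z$. The $\sL^2$ norm is lower semicontinuous for the convergence of distributions. Thus
\begin{equation}\label{axial}
\|Pf\|^2\leq\liminf\|Pu_m\|^2.
\end{equation}
Let $\Pi$ be the average in $\theta$, which is an orthogonal projection in $\sL^2(\K)$. The angular component of $(\eps_m^{-1}D_\perp+\A_\perp)u_m$ is
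$$(\eps_mr)^{-1}D_\theta u_m+|\A_\perp|u_m.$$
Its image under $\Pi$ is $|\A_\perp|\Pi u_m$, which tends to $|\A_\perp|f$ in the sense of distributions. Hence
\begin{equation}\label{angular}
\|\A_\perp f\|^2\leq\liminf\|\A_\perp\Pi u_m\|^2\leq\liminf\|(\eps_m^{-1}D_\perp+\A_\perp)u_m\|^2.
\end{equation}
Adding \eqref{axial} and \eqref{angular} and using \eqref{model}, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
By \eqref{scaling} we may assume $\eps>0$. Testing $q_\eps$ on the span of $\phi_1,\dots,\phi_n$ and using \eqref{model} gives $\Lambda_n(\eps)\leq(4n-1)\kappa$. This is the upper bound of \cite{BDPR}.

Let $\Lambda=\liminf_{\eps\to0^+}\Lambda_n(\eps)$, and take $\eps_m\to0^+$ with $\Lambda_n(\eps_m)\to\Lambda$. Choose orthonormal functions $u_m^1,\dots,u_m^n$ such that
$$q_{\eps_m}(u)\leq\big(\Lambda_n(\eps_m)+\tfrac1m\big)\|u\|^2$$
on their span. By Lemma \ref{compact}\,(i) we may assume that $u_m^j\to f^j$ in $\sL^2(\K)$ for each $j$. The limits are orthonormal. Applying (ii) to $\sum_jt_ju_m^j$ for each fixed $t\in\mathbb C^n$, we get $\qm(f)\leq\Lambda\|f\|^2$ on the span of $f^1,\dots,f^n$. The min-max principle for $\HH$ then gives $(4n-1)\kappa\leq\Lambda$.
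\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $\Lambda_0=-\infty$. By Proposition \ref{limit}, $\Lambda_{n-1}(\eps)<\Lambda_n(\eps)<\Lambda_{n+1}(\eps)$ for small $|\eps|$. The min-max principle then shows that $\Lambda_n(\eps)$ is a simple eigenvalue below the essential spectrum of $L_\eps$. It is also the only point of the spectrum in $(\Lambda_{n-1}(\eps),\Lambda_{n+1}(\eps))$. Let $\Pi_\eps$ be its spectral projection.

Fix $J$, and write $u=u^{[J]}$ and $E=E^{[J]}$. Taking $v=(L_\eps+1)^{-1/2}g$ in \eqref{residual}, with $g\in\sL^2(\K)$ arbitrary, we get
$$\big\|(L_\eps-E)(L_\eps+1)^{-1/2}u\big\|\leq C_J|\eps|^{J+1}.$$
We have $E\to(4n-1)\kappa$, and the limits in Proposition \ref{limit} are $4\kappa$ apart. So, for small $|\eps|$, every point $\lambda\neq\Lambda_n(\eps)$ of the spectrum satisfies $|\lambda-E|\geq\kappa$. On these points $|\lambda-E|(\lambda+1)^{-1/2}$ is therefore bounded below by a positive constant independent of $\eps$. The spectral theorem gives
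\begin{equation}\label{final}
\|u-\Pi_\eps u\|+|\Lambda_n(\eps)-E|\,\|\Pi_\eps u\|=O(|\eps|^{J+1}).
\end{equation}
Since $\|u\|\to\|\phi_n\|=1$, it follows that $\|\Pi_\eps u\|\to1$. Thus $\Pi_\eps u$ is an eigenfunction within $O(|\eps|^{J+1})$ of $u^{[J]}$, and
$$\Lambda_n(\eps)=\sum_{j=0}^JE_j\eps^j+O(|\eps|^{J+1}).$$

This holds for every $J$ and for both signs of $\eps$. The function $\Lambda_n$ is real and even, so the $E_j$ are real and vanish for odd $j$. We now insert the odd Taylor series of $\tan\frac\alpha2$ into \eqref{scaling}. This gives an expansion of $\lambda_n(\alpha,\beta)$ in odd powers of $\alpha$, with leading coefficient
$$\gamma_{0,n}=\frac{E_0}2=\frac{4n-1}{2^{5/2}}\sqrt{1+\sin^2\beta}.$$
Theorem \ref{main} is proved.\qed

\appendix
\section{The model operator}\label{app}
The form $\qm$ acts in $\sL^2(\R_+,\pi z^2\dx z)$, which is the subspace of $\sL^2(\K)$ made of the functions of $z$. Its domain consists of the elements of this space which lie in $\sH^1_{\rm loc}(0,\infty)$ and for which the integral in \eqref{model} is finite. The following facts are classical.

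\begin{proposition}\label{oscillator}
The operator $\HH$ has an orthonormal basis of eigenfunctions $(\phi_n)_{n\geq1}$, with $\HH\phi_n=(4n-1)\kappa\,\phi_n$. Their finite linear combinations form the space $\Pol_0$.
\end{proposition}

\begin{proof}
The map $f\mapsto\frac12f(|\bx|)$ is unitary onto the radial functions of $\sL^2(\R^3)$. Since $\sH^1(\R^3\setminus\{0\})=\sH^1(\R^3)$, it identifies $\HH$ with the radial part of $-\Delta+\kappa^2|\bx|^2$. The Hermite functions span a dense subspace of $\sL^2(\R^3)$. Averaging over rotations, we see that $\Pol_0$ is dense in $\sL^2(\R_+,\pi z^2\dx z)$. Finally,
$$\HH(z^{2m}w)=(4m+3)\kappa\,z^{2m}w-2m(2m+1)\,z^{2m-2}w.$$
So $\HH$ is triangular on $\Pol_0$, with distinct diagonal entries $(4m+3)\kappa$, $m\geq0$. Hence $\Pol_0$ has a basis of eigenfunctions, and they are orthogonal because $\HH$ is symmetric.
\end{proof}

\begin{thebibliography}{99}

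\bibitem{BOV} R.~Bedoya, C.~R.~de Oliveira, A.~A.~Verri. Complex $\Gamma$-convergence and magnetic Dirichlet Laplacian in bounded thin tubes. arXiv:1305.4902.

\bibitem{Bon05} V.~Bonnaillie. On the fundamental state energy for a Schr\"odinger operator with magnetic field in domains with corners. \emph{Asymptot. Anal.} 41 (2005), 215--258.

\bibitem{BDPR} V.~Bonnaillie-No\"el, M.~Dauge, N.~Popoff, N.~Raymond. Magnetic Laplacian in sharp three-dimensional cones. arXiv:1505.03033.

\bibitem{BR13} V.~Bonnaillie-No\"el, N.~Raymond. Peak power in the 3D magnetic Schr\"odinger equation. \emph{J. Funct. Anal.} 265 (2013), 1579--1614.

\bibitem{BR15} V.~Bonnaillie-No\"el, N.~Raymond. Magnetic Neumann Laplacian on a sharp cone. \emph{Calc. Var. Partial Differential Equations} 53 (2015), 125--147. arXiv:1309.2535.

\bibitem{BMT} G.~Bouchitt\'e, M.~L.~Mascarenhas, L.~Trabucho. On the curvature and torsion effects in one dimensional waveguides. \emph{ESAIM Control Optim. Calc. Var.} 13 (2007), 793--808.

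\bibitem{CS} B.~Colbois, A.~Savo. Lower bounds for the first eigenvalue of the magnetic Laplacian. arXiv:1709.09506.

\bibitem{FH} S.~Fournais, B.~Helffer. \emph{Spectral Methods in Surface Superconductivity}. Birkh\"auser, 2010.

\bibitem{Koe} N.~Koerner. Eigenvalues of the magnetic Neumann Laplacian on domains with peaks. arXiv:2608.09469.

\bibitem{LW} A.~Laptev, T.~Weidl. Hardy inequalities for magnetic Dirichlet forms. \emph{Oper. Theory Adv. Appl.} 108 (1999), 299--305.

\bibitem{PV} K.~Pankrashkin, M.~Vogel. Asymptotics of Robin eigenvalues on sharp infinite cones. arXiv:2203.11093.

\bibitem{RS} M.~Reed, B.~Simon. \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}. Academic Press, 1978.

\end{thebibliography}

\end{document}
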